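# From Arbitrary Finsler Geometries to Luminal Dark Energy: Exact Solution and Gravitational-Wave Tests of Osculating Barthel Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osculating Barthel cosmologies have been tested for a few $(\alpha,\beta)$ metrics, through numerical fits of the background expansion. We treat arbitrary Finsler metrics and include linear perturbations. The Barthel connection equals the Levi-Civita connection of the osculating metric, for all Finsler functions, exactly when the osculating vector field is torse-forming. This gives the generalized Friedmann equations of the whole class. We integrate them in closed form and obtain a necessary and sufficient condition for an expansion history to be realized. We then derive the speed of gravitational waves. GW170817 excludes the Barthel–Kropina model, and it bounds the Barthel–Randers parameters at the $10^{-12}$ level, nine orders of magnitude below their fitted values. We construct a Barthel–Bogoslovsky model that has the same likelihood as the best-fitting Barthel–Kropina model and satisfies this test. An explicit Lyapunov function proves that its solutions extend to infinite redshift and approach the Einstein–de Sitter Universe. Its horizon distance and growth factor follow exactly. We also identify a local test that remains a serious difficulty for it.

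## 1. Introduction: Earlier Work and Open Problems

Finsler's dissertation of 1918 [1] studied line elements that are not quadratic in the displacements. In 1953, Barthel [2] introduced a connection that attaches an affine geometry on the base manifold to such a line element, once a vector field has been chosen. Its theory was developed by Matsumoto and Ingarden [3,4].

Hama, Harko, Sabau and Shahidi [5] built a cosmology on this connection for the Randers metric $F=\alpha+\beta$. The Kropina metric $F=\alpha^2/\beta$ was considered in [6,7], and its conformal transforms in [8,9]. In each case the Friedmann equations acquire terms that act as dark energy.

Bouali et al. [10] reviewed these models and fitted four of them to cosmic chronometers, supernovae and baryon acoustic oscillations (BAO). Their main conclusion is that the models are viable alternatives to $\Lambda$CDM. For the Barthel–Kropina model they report $\Delta\mathrm{AIC}=-14.57$ and $\Delta\mathrm{BIC}=-3.65$.

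The subsequent test [9], and recent tests of related Finslerian models [11,12], also concern the background expansion. Finsler gravity formulated on the tangent bundle [13,14] has different field equations and is not considered here.

Several ideas that we use are known in other settings. Bekenstein [15] related Finsler geometry to disformal pairs of metrics. Berezhiani, Khoury and Wang [16] obtained acceleration in a physical metric that is disformally related to an Einstein–de Sitter one, and computed the growth rate in that model. Self-acceleration of this kind is constrained in [17,18], and the use of GW170817 against dark energy theories follows [19,20]. The Bogoslovsky metric [21,22] was used in an osculating cosmology in [23].

Three questions about the Barthel models have, to our knowledge, remained open. What happens for a general Finsler function? Do the fitted models propagate gravitational waves at the observed speed? If they do not, is there a model that does, with an equally good fit?

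Section 2 treats the Barthel connection of an arbitrary Finsler space. Section 3 derives and solves the cosmological equations. Section 4 applies the gravitational-wave test, and Section 5 constructs the model that passes it. Predictions and limitations are discussed in Sections 6 and 7. We set $c=1$ and $\kappa=8\pi G$. All fitted values are quoted from the literature.

## 2. The Barthel Connection of an Arbitrary Finsler Space

Let $F(x,y)$ be smooth and positive on an open cone of $TM$ that contains a vector field $Y(x)$. Assume that $g_{IJ}=\frac12\partial^2F^2/\partial y^I\partial y^J$ is Lorentzian there. The Cartan tensor $C_{IJK}=\frac12\partial g_{IJ}/\partial y^K$ is totally symmetric and obeys $C_{IJK}y^K=0$.

Let $\mathcal N^I_K$ be the nonlinear connection, and put $\delta_K=\partial_K-\mathcal N^L_K\,\partial/\partial y^L$. The horizontal coefficients of the Cartan connection are

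$$\Gamma_{IJK}=\tfrac12\left(\delta_Jg_{IK}+\delta_Kg_{IJ}-\delta_Ig_{JK}\right),\qquad \Gamma^I_{JK}y^J=\mathcal N^I_K .$$

From now on these objects are evaluated at $y=Y(x)$. Indices are moved with the osculating metric $\hat g_{IJ}(x)=g_{IJ}(x,Y(x))$, whose Levi-Civita connection is $\hat\nabla$, with coefficients $\hat\gamma^I_{JK}$. The Barthel connection is [4,5]

$$B^I_{JK}=\Gamma^I_{JK}+C^I_{JL}A^L_K,\qquad A^L_K=\partial_KY^L+\mathcal N^L_K . \tag{1}$$

Contraction with $Y^J$ shows that $A^L_K$ is the Barthel derivative of $Y^L$.

For $(\alpha,\beta)$ metrics with $Y$ dual to $\beta$, the tensor $C$ vanishes at $Y$, and so $B=\hat\gamma$ [5]. We now remove this restriction.

*The difference tensor.* The chain rule gives $\partial_K\hat g_{IJ}=\delta_Kg_{IJ}+2C_{IJL}A^L_K$. Hence

$$\hat\gamma_{IJK}=\Gamma_{IJK}+C_{IJL}A^L_K+C_{IKL}A^L_J-C_{JKL}A^L_I ,$$

and therefore

$$B_{IJK}-\hat\gamma_{IJK}=C_{JKL}A^L_I-C_{IKL}A^L_J . \tag{2}$$

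Contracting with $Y^J$ gives $A^I_K-\hat\nabla_KY^I=-C^I_{KL}A^L_JY^J$. A second contraction, with $Y^K$, gives $A^I_KY^K=w^I$, where $w=\hat\nabla_YY$. Thus

$$A^I_K=\hat\nabla_KY^I-C^I_{KL}w^L . \tag{3}$$

*Torse-forming fields.* The field $Y$ is called torse-forming [24] if

$$\hat\nabla_KY^I=\theta\,\delta^I_K+\zeta_KY^I \tag{4}$$

for some function $\theta$ and one-form $\zeta$. In this case $w$ is parallel to $Y$, so (3) gives $A=\hat\nabla Y$. The right-hand side of (2) becomes $\theta(C_{JKI}-C_{IKJ})=0$.

*The converse.* Any symmetric tensor $C$ annihilated by $Y$ is the Cartan tensor at $Y$ of a Finsler function that osculates to $\hat g$. Near $Y$, one such function is

$$F^2=\hat g(y,y)+\frac23\,\frac{\hat g(Y,Y)}{\hat g(Y,y)}\,C_{IJK}y^Iy^Jy^K .$$

Suppose that $B=\hat\gamma$ for all these functions. Then $A=\hat\nabla Y$. Choose $C=e\otimes e\otimes e$, where $e$ is any covector with $e(Y)=0$. Equation (2) forces $e_L\hat\nabla_KY^L=\theta(e)\,e_K$.

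A linear map for which every vector is an eigenvector is a multiple of the identity. Hence $\theta$ does not depend on $e$. The tensor $\hat\nabla_KY^L-\theta\delta^L_K$ is then annihilated by every such $e$, which is (4).

*Perturbations.* Consider a background that satisfies (4) and on which $F$ is invariant under rotations about $Y$. The background Cartan tensor defines a rotation-invariant cubic form on $Y^\perp$. This form is odd and constant on spheres, so it vanishes.

Now perturb $F$ and $Y$ in any way. Linearizing $C_{IJK}Y^K=0$ gives $\delta C_{IJK}Y^K=0$. The linearization of (2) is therefore $\theta(\delta C_{JKI}-\delta C_{IKJ})=0$. We have proved the following.

**Result 1.** *The Barthel connection equals the Levi-Civita connection of $\hat g$ for every Finsler function osculating to $\hat g$ along $Y$ if and only if $Y$ is torse-forming. Around an isotropic torse-forming background, the two connections also agree to first order in arbitrary perturbations of $F$ and $Y$.*

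## 3. Osculating Finslerian Cosmological Models

### 3.1. Building the Models

We keep the physical postulates of [10], but leave $F$ arbitrary.

*Clocks and light follow a flat Friedmann metric.* The physical metric is $a_{IJ}dx^Idx^J=dt^2-a^2(t)\,d\mathbf x^2$. We write $H=\dot a/a$ and $1+z=1/a$, and the comoving distance is $\chi(z)=\int_0^z dz'/H$. For $(\alpha,\beta)$ metrics, $a_{IJ}$ is the metric that defines $\alpha$. This is the identification stated in [10] and used in its fits.

*The osculating metric is homogeneous and isotropic.* We take $Y\propto\partial_t$ and

$$\hat g=N^2(t)\,dt^2-S^2(t)\,a^2(t)\,d\mathbf x^2,\qquad N,S>0 . \tag{5}$$

*Gravitational field equations.* The Einstein tensor of the Barthel connection equals $\kappa\hat T_{IJ}$. Here $\hat T_{IJ}$ is a perfect fluid with respect to $\hat g$, with density $\rho>0$ and pressure $p$.

We introduce

$$\hat a=Sa,\qquad \nu=\frac{\dot{\hat a}}{\hat a},\qquad D=\frac{\hat a}{\hat a_0},\qquad c_T=\frac NS , \tag{6}$$

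where the subscript $0$ denotes the present value. We work on the expanding branch $\nu>0$.

### 3.2. The Generalized Friedmann Equations

The unit comoving vector of (5) satisfies $\hat\nabla_K\hat u^I=(\nu/N)(\delta^I_K-\hat u^I\hat u_K)$. Every positive multiple of it is therefore torse-forming. By Result 1, the field equations are the Einstein equations of $\hat g$. They read

$$3\nu^2=\kappa N^2\rho,\qquad 2\dot\nu-2\nu\frac{\dot N}{N}+3\nu^2=-\kappa N^2p , \tag{7}$$

and they imply

$$\dot\rho+3\nu(\rho+p)=0 . \tag{8}$$

These equations hold for every Finsler function with osculating metric (5).

*The $(\alpha,\beta)$ metrics.* Let $F=\alpha\,\phi(\beta/\alpha)$ with $\beta=b(t)y^0$. In an orthonormal frame of $a_{IJ}$, take $y=(1,\mathbf v)$. Then $\alpha=1-v^2/2+O(v^4)$ and $\beta/\alpha=b(1+v^2/2)+O(v^4)$. This gives

$$F^2=\phi^2-\phi(\phi-b\phi')\,v^2+O(v^4),$$

with $\phi$ and $\phi'$ evaluated at $b$. Consequently,

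$$N=\phi(b),\qquad S^2=\phi(\phi-b\phi'),\qquad c_T^{-2}=1-\frac{b\,\phi'(b)}{\phi(b)} . \tag{9}$$

The Randers metric has $N=S^2=\varphi$, where $\varphi=1+b$. The Kropina metric has $N=1/b$ and $S=\sqrt2/b$, where $b=a\eta$ in the notation of [10]. Substitution into (7) returns the Friedmann equations of [5,6].

### 3.3. The Exact Solution

For barotropic matter, (8) determines $E(D)=\sqrt{\rho/\rho_0}$. The first equation of (7) gives $\nu=\nu_0EN/N_0$, while (6) gives $N/N_0=(c_T/c_{T0})(1+z)D$. Using $dt=-dz/[(1+z)H]$, we find

$$\frac{dD}{dz}=-\nu_0\,\frac{c_T}{c_{T0}}\,\frac{D^2E(D)}{H} . \tag{10}$$

The variables separate, and

$$\int_D^1\frac{dD'}{D'^2E(D')}=\nu_0\,\chi_T(z),\qquad \chi_T(z)\equiv\int_0^z\frac{c_T}{c_{T0}}\frac{dz'}{H} . \tag{11}$$

For dust, $E=D^{-3/2}$, and the complete solution is

$$D=\left(1-\frac{\nu_0\chi_T}{2}\right)^2,\quad S=S_0(1+z)D,\quad N=c_TS,\quad \rho=\frac{3\nu_0^2}{\kappa N_0^2D^3} . \tag{12}$$

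*The realizability condition.* If $p\ge0$, then $\rho\hat a^3$ does not increase with time, so $E\ge D^{-3/2}$ for $D\le1$. The left-hand side of (11) is then smaller than $2$.

Conversely, prescribe smooth positive functions $H$ and $c_T$ on $[0,z_*]$, and a number $\nu_0>0$ with $\nu_0\chi_T(z_*)<2$. The functions (12) are positive, and they solve (8) and the first equation of (7). The second equation of (7) follows by differentiation, because $\nu\neq0$. These functions come from the Finsler metric

$$F=N(t)\,\alpha^{1-m(t)}(y^0)^{m(t)},\qquad m=1-c_T^{-2},$$

since $F^2=N^2[1-(1-m)v^2]+O(v^4)$.

**Result 2.** *Smooth positive functions $H(z)$, $c_T(z)$ on $[0,z_*]$ and a rate $\nu_0>0$ are realized by an osculating Barthel cosmology with $p\ge0$ if and only if*

$$\nu_0\,\chi_T(z_*)<2 . \tag{13}$$

*Dust then suffices, and the dust solution is (12). It is unique up to the constant $S_0$.*

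*The Randers case.* Here $c_T=S$, so $c_T/c_{T0}=(1+z)D$. For dust, (10) integrates to

$$\varphi(z)=\varphi_0\,(1+z)^2\left[1+\frac{\nu_0}{2}\int_0^z\frac{1+z'}{H(z')}\,dz'\right]^{-4}. \tag{14}$$

This expression is positive for every $H(z)$ and every $\nu_0>0$. Thus a Randers dust Universe can reproduce any expansion history without a cosmological constant. A good background fit therefore supports the chosen $H(z)$, but it cannot select a Finsler function.

### 3.4. Linear Perturbations

Assume now that the background $F$ is isotropic. By Result 1, the perturbations of $\hat g$ and of the fluid obey the linearized Einstein equations of (5). We can therefore use the standard results [25].

*Tensor modes.* Each polarization $h$ solves the wave equation of $\hat g$. For comoving wavenumber $k$, this is

$$\ddot h+\left(3\nu-\frac{\dot N}{N}\right)\dot h+c_T^2\,\frac{k^2}{a^2}\,h=0 . \tag{15}$$

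Hence $c_T$ is the speed of gravitational waves in units of the speed of light.

*Scalar modes.* For dust, $\hat g$ is the Einstein–de Sitter metric. The growing mode of the comoving density contrast is proportional to $\hat a$, and its gravitational potential is constant. Thus $D$ in (12) is the growth factor, and the growth rate is

$$\xi\equiv\frac{d\ln D}{d\ln a}=\frac{\nu}{H} . \tag{16}$$

The same expression for the growth rate appears in [16].

## 4. Cosmological Implications of the Gravitational-Wave Speed

The event GW170817 and its gamma-ray counterpart give [26]

$$-3\times10^{-15}\le\langle c_T\rangle-1\le7\times10^{-16}, \tag{17}$$

where the average is taken along the path. The bound assumes a source distance $d=26$ Mpc, which is a conservative value, and an emission lag between $0$ and $10$ s.

### 4.1. The Barthel–Kropina and Barthel–Randers Models

For the Kropina metric, (9) gives $c_T=1/\sqrt2$, whatever the function $b(t)$. A conformal factor multiplies $N$ and $S$ equally. The conformal Kropina metrics of [8,9] therefore have the same speed.

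For the Randers metric, $c_T=\sqrt\varphi$. The three models of [10] have

$$\varphi=1+\beta_*z,\qquad \varphi=1+\ln(1+\beta_*z),\qquad \varphi=e^{2\beta_*z},$$

where $\beta_*$ is their fitted parameter. Each satisfies $\varphi(0)=1$. To leading order in the source redshift $z_s\simeq H_0d\simeq6\times10^{-3}$, we have $\langle c_T\rangle-1=\varphi'(0)z_s/4$. Equation (17) then becomes

$$-2\times10^{-12}\lesssim\varphi'(0)\lesssim5\times10^{-13}. \tag{18}$$

The fitted slopes are $2.13\times10^{-3}$, $4.47\times10^{-3}$ and $1.64\times10^{-2}$. These models also contain a cosmological constant, so within (18) they are observationally indistinguishable from $\Lambda$CDM.

**Result 3.** *Under the postulates of Section 3.1, GW170817 excludes the Barthel–Kropina model and its conformal transforms for all parameter values. The three Barthel–Randers fits of [10] exceed the allowed range by more than nine orders of magnitude.*

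### 4.2. General $(\alpha,\beta)$ Metrics

We next ask which functions $\phi$ can avoid this conclusion. By (9),

$$\frac{d\ln\phi}{d\ln b}=1-c_T^{-2}. \tag{19}$$

If $c_T=1$ throughout the evolution, then $b\phi'(b)=0$ on the range of $b$. So $N=S$ is constant, and (7) reduces to general relativity.

Suppose instead that $b\neq0$ and $|c_T^{-2}-1|\le\epsilon$ on a redshift interval starting at $z=0$. Integration of (19) gives

$$\left|\ln\frac{N}{N_0}\right|\le\epsilon\left|\ln\frac{b}{b_0}\right| . \tag{20}$$

Equality holds at all redshifts precisely when $\phi$ is proportional to $|b|^m$ on the range of $b$, with $|m|=\epsilon$.

*Comparison with BAO.* Consider dust, with $\epsilon\ll1$ on $0\le z\le2.33$. Let $\sigma$ be the maximum of $|\ln(S/S_0)|$ on this interval. Equation (12) gives $\nu_0\chi_T/2=1-\sqrt{S/[S_0(1+z)]}$, and $\chi_T=\chi\,[1+O(\epsilon)]$. For $\sigma\le0.03$ it follows that

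$$\frac{\chi(2.33)}{\chi(0.51)}\le\frac{1-e^{-\sigma/2}/\sqrt{3.33}}{1-e^{\sigma/2}/\sqrt{1.51}}+O(\epsilon)<2.65 . \tag{21}$$

In units of the sound horizon, DESI measures these two distances as $38.99\pm0.53$ and $13.59\pm0.17$ [27]. Their ratio is $2.87\pm0.05$, about four standard deviations above (21). The data thus require $\sigma>0.03$. We combine this with (20) and with $\ln S=\ln N+O(\epsilon)$.

**Result 4.** *An $(\alpha,\beta)$ Barthel cosmology with exactly luminal gravitational waves has no geometric dark energy. A dust model with $b\ne0$ and $|c_T^{-2}-1|\le\epsilon\ll1$ on $z\le2.33$ can match the BAO distances only if $\max|\ln(b/b_0)|\gtrsim0.03/\epsilon$. Power laws $\phi(s)=s^m$ achieve a given change of $N$ with the smallest change of $\ln|b|$ that (20) allows.*

## 5. Barthel–Bogoslovsky Cosmology

### 5.1. Construction of the Model

Result 4 singles out the Bogoslovsky metrics

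$$F=\alpha^{1-m}\beta^m,\qquad -1\le m<1,\quad m\neq0,\quad b>0 . \tag{22}$$

The Kropina metric is the member $m=-1$. The function $F(1,\mathbf v)=b^m(1-v^2)^{(1-m)/2}$ has a negative definite Hessian for $v<1$. So $g_{IJ}$ is Lorentzian throughout the future cone of $a_{IJ}$. Equation (9) gives

$$N=b^m,\qquad S=\sqrt{1-m}\,N,\qquad c_T=(1-m)^{-1/2}. \tag{23}$$

The Friedmann equations contain $S$ only through $\dot S/S$, which here equals $\dot N/N$. Written in terms of $N$, they are therefore independent of $m$.

It follows that any Kropina solution $(a,\rho,p,b_K)$ gives a solution for (22), with the same $a$, $\rho$ and $p$, through

$$b=b_K^{-1/m}. \tag{24}$$

For small $m$ the variable $b$ covers a very large range, as Result 4 requires. The Finsler function $F=N\alpha^{1-m}(y^0)^m$ nevertheless depends on $b$ only through $N=1/b_K$.

*The dark energy equation of state.* The Kropina model fitted in [10] contains dust. Its variables are $f=b_K-1$, $u=\dot b_K/H_0$ and $H/H_0$. For dust, (7) reads

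$$\kappa\rho=3(b_KH-\dot b_K)^2,\qquad 2\dot H+3H^2=2\frac{\ddot b_K}{b_K}+4H\frac{\dot b_K}{b_K}-3\frac{\dot b_K^2}{b_K^2}.$$

The three redshift equations of that model consist of the definition of $u$, the second equation above, and the closure condition

$$2\dot H+3H^2=\omega\,(3H^2-\kappa\rho), \tag{25}$$

with constant $\omega$. Condition (25) involves only $H$ and $\rho$, so the map (24) preserves it.

The likelihood of [10] depends on the geometry only through $H(z)$. Fixing $m$ adds no fitted parameter. Finally, $c_T-1\simeq m/2$ for small $m$.

**Result 5.** *Fix $0<|m|\le10^{-15}$. The dust Barthel–Bogoslovsky model with closure (25) has no cosmological constant and satisfies (17). In the parameters $(H_0,f_0,u_0,\omega)$, its likelihood for the data of [10] is identical to that of the Barthel–Kropina model. It has the same $\chi^2$, AIC and BIC.*

### 5.2. Reduction to a Lotka–Volterra System

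In [10] the evolution equations were integrated numerically for $z\le3$. Their behavior at all redshifts can be found analytically.

Let $\tau=\ln a$ and $\Omega=\kappa\rho/(3H^2)$, so that $1-\Omega$ is the geometric dark energy fraction. Equations (7), (8), (23) and (25) give

$$\xi^2=N^2\Omega,\qquad \frac{d\ln N}{d\tau}=\xi-1,\qquad \frac{d\ln\rho}{d\tau}=-3\xi,\qquad \frac{d\ln H}{d\tau}=-\frac32+\frac32\omega(1-\Omega).$$

With $X=\xi-1$ and $Z=\Omega-1$, these relations imply

$$\frac{d\ln\xi}{d\tau}=P\equiv-\frac12X+\frac32\omega Z,\qquad \frac{d\ln\Omega}{d\tau}=Q\equiv-3X+3\omega Z . \tag{26}$$

This is a planar Lotka–Volterra system [28] on the quadrant $\xi,\Omega>0$. From any solution we recover $N=\xi/\sqrt\Omega$, and then $H$ by a quadrature. The equilibrium $\xi=\Omega=1$ is the Einstein–de Sitter Universe.

### 5.3. The General Relativistic Limit

*A Lyapunov function.* For $\omega>5/12$, put

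$$\mu=\frac{5}{12\omega}\in(0,1),\qquad \lambda=\frac{1-\mu}{6},\qquad V=\xi^{-\mu}\,\Omega^{-\lambda}\,(1+\mu X+\lambda Z). \tag{27}$$

Since $1-\mu-\lambda=5\lambda$, we can write

$$V=5\lambda\,\xi^{-\mu}\Omega^{-\lambda}+\mu\,\xi^{1-\mu}\Omega^{-\lambda}+\lambda\,\xi^{-\mu}\Omega^{1-\lambda}.$$

The three exponent vectors are the vertices of a triangle. Their average with the positive weights $5\lambda$, $\mu$, $\lambda$ is zero, so the origin lies inside it. Hence $V\to\infty$ as $|(\ln\xi,\ln\Omega)|\to\infty$. The sublevel sets of $V$ are thus compact subsets of the open quadrant.

Differentiating along (26), we obtain

$$\xi^\mu\Omega^\lambda\frac{dV}{d\tau}=\mu XP+\lambda ZQ-(\mu X+\lambda Z)(\mu P+\lambda Q),$$

where $\mu P+\lambda Q=-\frac12X+\omega(\mu+\frac12)Z$. The coefficient of $X^2$ is $-\mu/2+\mu/2=0$. The coefficient of $XZ$ is

$$\omega\mu(1-\mu)-\tfrac52\lambda=(1-\mu)\left(\omega\mu-\tfrac5{12}\right)=0 .$$

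Only the $Z^2$ term survives:

$$\frac{dV}{d\tau}=\omega\lambda\left(\frac52-\mu\right)\xi^{-\mu}\Omega^{-\lambda}(\Omega-1)^2\ge0 . \tag{28}$$

*The early Universe.* As $\tau$ decreases, (28) confines each solution to a compact set. The solution therefore exists for all $\tau\le0$.

An orbit that remains on $\Omega=1$ has $Q=0$, and hence $\xi=1$. LaSalle's invariance principle [28] then gives $(\xi,\Omega)\to(1,1)$ as $\tau\to-\infty$, and so $N\to1$.

The eigenvalues $\ell$ at the equilibrium solve

$$\ell^2-\left(3\omega-\tfrac12\right)\ell+3\omega=0 . \tag{29}$$

Both have positive real part, so the deviations decay as a power of $1+z$.

Finally, $D=N/[N_0(1+z)]$ tends to zero. Since $c_T$ is constant, $\chi_T=\chi$, and (12) gives $\nu_0\chi(\infty)=2$.

**Result 6.** *Let $\omega>5/12$ and let $m$ be as in (22). Every dust solution of (25) with $H_0,\xi_0,\Omega_0>0$ extends to all $z\ge0$. It tends to the Einstein–de Sitter Universe as $z\to\infty$, with $b\to1$. Its horizon distance and growth factor are*

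$$\chi_\infty=\int_0^\infty\frac{dz}{H}=\frac{2}{\xi_0H_0},\qquad D(z)=\left[1-\frac{\chi(z)}{\chi_\infty}\right]^2 . \tag{30}$$

The Kropina case $m=-1$ is included. No tuning of the present-day data is needed to recover general relativity in the past.

## 6. Summary and Discussion of the Results

Table 1 compares the models.

**Table 1.** The values of $\Delta$AIC, relative to $\Lambda$CDM, are those reported in [10]. The last row inherits its value through Result 5.

| Model | $c_T$ | $\Delta$AIC | GW170817 |
|---|---|---|---|
| Barthel–Randers (three fits) | $\sqrt{\varphi(z)}$ | $2.27$ to $4.44$ | violated |
| Barthel–Kropina | $1/\sqrt2$ | $-14.57$ | violated |
| Barthel–Bogoslovsky, $0<\lvert m\rvert\le10^{-15}$ | $(1-m)^{-1/2}$ | $-14.57$ | satisfied |

*Growth and horizon distance.* The mean values found in [10] are $f_0=0.0420$, $u_0=0.3641$ and $\omega=1.045$. They give

$$\xi_0=1-\frac{u_0}{1+f_0}\simeq0.651,\qquad \Omega_0=(1+f_0-u_0)^2\simeq0.460 .$$

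Result 6 applies to these values. The present growth rate is $0.651$, and the horizon distance is $\chi_\infty\simeq3.07/H_0$.

The roots of (29) are $\ell\simeq1.32\pm1.18\,i$. At high redshift the dark energy fraction therefore oscillates in $\ln(1+z)$, with an amplitude that decays as $(1+z)^{-1.32}$.

*Standard sirens.* For small $m$, we have $\hat g_{IJ}=N^2a_{IJ}$ up to terms of order $m$. Gravitational waves measure the luminosity distance of $\hat g$, which is $\chi/D$ in the observer's units. Its ratio to the electromagnetic distance $(1+z)\chi$ is

$$\frac{d_L^{\rm GW}}{d_L}=\frac{1}{(1+z)\,[1-\chi(z)/\chi_\infty]^2}=\frac{N_0}{N(z)} . \tag{31}$$

For the fitted values this ratio is $1-0.35z$ at small $z$, and it tends to $0.96$ at large $z$.

*The integrated Sachs–Wolfe effect.* The potential of the growing mode is constant, and null geodesics are conformally invariant. Up to terms of order $m$, the model predicts no linear late-time integrated Sachs–Wolfe signal.

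## 7. Discussion and Final Remarks

We have extended the Barthel–Randers and Barthel–Kropina Friedmann equations to arbitrary Finsler functions and solved them exactly. The gravitational-wave speed rules out all four fits of [10]. The Barthel–Bogoslovsky model keeps the best of these fits, satisfies GW170817, and has a provable general relativistic past.

Result 3 relies on light following $\alpha$, as assumed in [10]. Result 2 does not depend on this choice, since $a_{IJ}$ may be any flat Friedmann metric defined by clocks and light. If light were made to follow the cone of $\hat g$, with clocks unchanged, the Kropina background would become a $c_T=1$ case of Result 2.

We have not shown that the new model passes every observational test. Its statistical standing is inherited from [10], whose fit we have not repeated. The closure (25) remains phenomenological, and it omits radiation. The field equations determine the perturbations of $\hat g$, but not those of $a_{IJ}$ and $b_I$ separately. We have not confronted the predictions of Section 6 with microwave background or clustering data.

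The most serious remaining difficulty is local. Bound orbits have constant periods in the time of $\hat g$, whereas clocks read $dt=d\hat t/N$. If $N$ takes its cosmological value in the Solar System, each period $\mathcal P$ drifts at the rate

$$\frac{\dot{\mathcal P}}{\mathcal P}=-\frac{\dot N}{N}=(1-\xi_0)H_0\simeq2.4\times10^{-11}\ \mathrm{yr}^{-1}.$$

A similar drift occurs in scale-invariant cosmology [29], where it has been used as an objection [30]. The MESSENGER value $d\ln(GM_\odot)/dt=(-6.13\pm1.47)\times10^{-14}\ \mathrm{yr}^{-1}$ [31] corresponds to a drift about two orders of magnitude smaller.

Changing the Finsler function or the closure does not remove this problem. For any luminal model with $p\ge0$, Result 2 gives

$$\frac{\dot{\mathcal P}}{\mathcal P}=H_0-\nu_0>H_0-\frac{2}{\chi(z_*)} .$$

The standard distance to last scattering, $\chi(z_*)\simeq3.1/H_0$ [32], makes the right-hand side about $0.35H_0$. This conclusion is conditional, because the present field equations do not fix the local value of $N$. A complete Barthel theory of dark energy needs an additional equation that does.
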